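\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\less}{\smallsetminus}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ess}{\operatorname{ess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
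\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Polytopes with mass linear functions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear function on a smooth polytope is mass linear if its value at the center of mass is linear in the support numbers. McDuff and Tolman classified such functions in dimensions at most $4$. We give a recursive classification in every dimension: they are exactly the functions that can be built by weighted simplex bundles, blowups, blowdowns and flips, subject to one explicit balancing condition at each step. In dimension $n\ge3$, the mass linear functions modulo the inessential ones form a space of dimension at most $n-2$, and we determine the polytopes that attain this bound.

We also answer four questions of McDuff and Tolman. In particular, every mass linear function is fully mass linear, and a polytope all of whose facets are asymmetric has two equivalent facets. On Fano polytopes, all mass linear functions turn out to be inessential. Finally, we compute the kernel of $\pi_1(T)\to\pi_1(\Symp_0(M))$ for every $6$-dimensional symplectic toric manifold.
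\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first fix terminology and state the classification. Further results on polytopes are collected in \S\ref{ss:add}, and the consequences for symplectomorphism groups in \S\ref{ss:geom}.

Let $\ft$ be an $n$-dimensional real vector space with a lattice $\ft_\Z$. Consider a polytope
$$
\De=\De(\ka)=\{u\in\ft^*\mid \ell_i(u):=\ka_i-\langle\eta_i,u\rangle\ge0,\ \ 1\le i\le N\}
$$
with facets $F_i$ and primitive outward conormals $\eta_i\in\ft_\Z$. It is {\bf smooth} if the conormals at each vertex form a basis of $\ft_\Z$. Its {\bf chamber} $\Cc_\De\subset\R^N$ is the open cone of support numbers for which the facets intersect in the same pattern.

Following \cite{I}, we call $H\in\ft$ {\bf mass linear} if its value at the center of mass of $\De(\ka)$ has the form $\sum\ga_i\ka_i$ on $\Cc_\De$. In that case $H=\sum\ga_i\eta_i$ by \cite[Lemma 2.6]{I}. So we may work with the vector $\ga\in\R^N$ of {\bf coefficients}, which is mass linear exactly if
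\begin{equation}\label{eq:ml}
\int_{\De(\ka)}\sum_i\ga_i\ell_i=0\qquad\forall\,\ka\in\Cc_\De .
\end{equation}
The facet $F_i$ is {\bf symmetric} if $\ga_i=0$, and {\bf asymmetric} otherwise.

Embed the dual lattice $\ft^*_\Z$ in $\Z^N$ by $\xi\mapsto(\langle\eta_i,\xi\rangle)_i$. Let $\Ga$ be the quotient lattice, and let $x_i\in\Ga$ be the class of the $i$th basis vector. Two facets $F_i$ and $F_j$ are {\bf equivalent} if $x_i=x_j$; see \cite[Lemma 3.4]{I}. A vector $\ga$ whose entries sum to zero over each equivalence class is always mass linear, and is called {\bf inessential}. All other mass linear functions are {\bf essential}. We write $\ess(\De)$ for the dimension of the space of mass linear functions modulo the inessential ones.

\begin{example}\label{ex:Y}
Fix $r\ge2$, $m\ge1$ and $a\in\Z^r$. Let $Y_a^m$ be the $\De_{r-1}$ bundle over the simplex $\De_m$ for which $\Ga$ has a basis $h,f$, the fiber facets have classes $x_i=h+a_if$ for $1\le i\le r$, and the $m+1$ base facets have class $f$. The corresponding toric manifold is a $\CP^{r-1}$ bundle over $\CP^m$.
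\end{example}

The main theorem of \cite{I} says that the only smooth polytopes of dimension at most $3$ with essential functions are the $Y^1_a$ with $r=3$ and distinct $a_i$. Dimension $4$ is settled in \cite{II}, where the examples are special blowups of bundles and of double expansions. McDuff \cite{M} gave a cohomological criterion that is valid in all dimensions, but to our knowledge there has been no classification beyond dimension $4$. To state ours, we need to be able to move facets past the boundary of the chamber.

A {\bf presented polytope} consists of a lattice $\Ga$, a finite family $(x_i)_{i\in S}$ in $\Ga$ that spans $\Ga_\R$ and lies in an open half-space, and a point $\om\in\Ga_\R$ that lies on no {\bf wall}. Here a wall is a hyperplane spanned by some of the $x_i$. These data define the simple polytope
$$
P=P(\om)=\Bigl\{y\in\R_{\ge0}^S\ \Big|\ \sum y_ix_i=\om\Bigr\},
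$$
which may be empty and need not be smooth. The {\bf trivial} one has $\Ga=0$ and $S=\emptyset$, and is a point. If $\ka$ is generic, the functions $\ell_i$ present $\De$ as $P(\sum\ka_ix_i)$.

A set $J\subset S$ is {\bf void} if no point of $P$ has $y_j=0$ for all $j\in J$. Write $L^\la$ for the element of the group algebra $\R[\Ga]$ given by $\la\in\Ga$, and put
$$
L_i=L^{x_i},\qquad e_J=\prod_{j\in J}(1-L_j).
$$
Let $\Jj(P)$ be the ideal generated by the $e_J$ with $J$ void. We use the same symbol for the ideal they generate in the group algebra of a larger lattice.

Now let $\om_0$ lie on exactly one wall. Choose a surjection $\be\colon\Ga\to\Z$ that vanishes on this wall, and points $\om_\pm$ close to $\om_0$ with $\pm\be(\om_\pm)>0$. We say that $P(\om_+)$ and $P(\om_-)$ are related by a {\bf wall crossing}. Its {\bf weights} are the integers $\be_i=\be(x_i)$. Its {\bf center} is the presented polytope $G$ given by the lattice $\ker\be$, the $x_i$ of weight zero, and the point $\om_0$.

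Suppose that $G$ is nonempty. If no weight is negative, then $P(\om_-)$ is empty and $P(\om_+)$ is a bundle over $G$ whose fiber is a weighted simplex. If there are weights of both signs, the two polytopes differ by a weighted blowup, a blowdown or a flip.

\begin{definition}\label{def:bal}
Fix $\ga\in\R^S$. A wall crossing with center $G$ is {\bf balanced} if
$$
\rho_b:=\sum_{\be_i=b}\ga_iL_i\ \in\ \Jj(G)\qquad\text{for every integer } b\ne0 .
$$
The {\bf constructible} pairs $(P,\ga)$ form the smallest class that
\begin{itemize}
\item contains the pairs in which $P$ is empty or trivial,
\item is closed under moving $\om$ in the complement of the walls, and
\item is closed under balanced wall crossings whose center, equipped with the restriction of $\ga$, is constructible.
\end{itemize}
\end{definition}

There is a canonical supply of wall crossings. To {\bf shrink} a nontrivial $P(\om)$ is to follow the ray $\om-t\sum x_i$ for $t\ge0$. This pushes all facets inward at unit speed, and the polytope eventually becomes empty. The {\bf shrinking process} of $\De$ consists of shrinking $\De$, then the center of each crossing that occurs, then their centers, and so on. It is finite, since the rank of the lattice drops at each stage. The point where a ray meets a given wall depends linearly and surjectively on its starting point. Hence, for $\ka$ outside finitely many hyperplanes, all these rays cross one wall at a time. We call such $\ka$ {\bf generic}.

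Here is our main result.

\begin{theorem}\label{thm:main}
Let $\De=\De(\ka)$ be a smooth polytope of any dimension, with $\ka$ generic, and fix $\ga\in\R^N$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\ga$ is mass linear on $\De$;
\item[(ii)] every wall crossing in the shrinking process of $\De$ is balanced;
\item[(iii)] the pair $(\De,\ga)$ is constructible.
\end{enumerate}
\end{theorem}

Mass linearity depends only on the chamber, so genericity is no restriction.

\begin{example}\label{ex:Y2}
Shrink a polytope $Y_a^m$ with small fibers. It becomes empty at the first wall $\R f$. The center is $\De_m$, whose ideal is generated by $(1-L^f)^{m+1}$, and this center in turn shrinks to the trivial polytope. Therefore $\ga$ is mass linear exactly if the coefficients of the base facets sum to zero and
$$
\sum_{i=1}^r\ga_ia_i^k=0\qquad\text{for } 0\le k\le m .
$$
If the $a_i$ take $d$ different values, then $\ess(Y^m_a)=\max(0,d-m-1)$. For $m=1$ this calculation is in \cite{I,II}.
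\end{example}

The next theorem extends the statement of \cite[Theorem 1.4]{I}, which is the case $n=3$.

\begin{theorem}\label{thm:bound}
If $\De$ is a smooth polytope of dimension $n\ge3$, then $\ess(\De)\le n-2$. Equality holds exactly if $\De=Y_a^1$ for some $a\in\Z^n$ with distinct entries.
\end{theorem}

\begin{remark}
The classification in Theorem \ref{thm:main} is recursive, whereas those of \cite{I,II} list families of polytopes. Its intermediate polytopes may be singular, and it does not say which sequences of crossings end at a smooth polytope.
\end{remark}

\subsection{Additional results on polytopes}\label{ss:add}

The first step toward Theorem \ref{thm:main} is that condition \eqref{eq:ml} implies a much stronger one. Put $F_J=\bigcap_{j\in J}F_j$, and measure each face using its lattice. Let $B_k$ be the barycenter of the union of the $k$-dimensional faces. Then $H$ is {\bf fully mass linear} if $H(B_0)=\dots=H(B_n)$. Shelukhin \cite{S} showed that this holds whenever $H$ generates a contractible Hamiltonian loop. Let $M=M_\De$ be the toric manifold of $\De$, and identify $x_i$ with the class in $H^2(M)$ dual to the divisor over $F_i$.

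\begin{theorem}\label{thm:full}
For a smooth polytope $\De$ and $\ga\in\R^N$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\ga$ is mass linear;
\item[(ii)] $\sum_{i\in J}\ga_i\vol(F_{J\less i})=0$ on $\Cc_\De$ for every minimal void set $J$;
\item[(iii)] $\sum_i\ga_i\int_{\De(\ka)}\phi(\ell_i)=0$ on $\Cc_\De$ for every continuous $\phi\colon\R\to\R$.
\end{enumerate}
If they hold, then
\begin{equation}\label{eq:power}
\sum_i\ga_ix_i^k=0\ \in H^{2k}(M;\R)\qquad\forall\,k\ge0,
\end{equation}
and $H=\sum\ga_i\eta_i$ is fully mass linear.
\end{theorem}

Condition (ii) is essentially McDuff's criterion. She also proved that $H(B_0)=H(B_{n-1})=H(B_n)$; see \cite[\S4]{M}. Full mass linearity was established for $n\le4$ in \cite{II}, and the general case is posed as a question in \cite[\S1.3]{II}. The next three results answer three more questions from that list.

The {\bf width} of the facet $F_i$ is $\max_\De\ell_i$. A facet is {\bf powerful} if every vertex outside it is joined to it by an edge. Asymmetric facets are powerful by \cite[Proposition A.2]{I}.

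\begin{theorem}\label{thm:wide}
In a smooth polytope, a facet that has maximal width and is powerful is equivalent to another facet. In particular, if all facets are asymmetric for some mass linear function, then two of them are equivalent.
\end{theorem}

It follows that every mass linear function acquires a symmetric facet once a suitable inessential function is subtracted. In dimension $4$ this is \cite[Theorem 1.21]{I}.

\begin{corollary}\label{cor:cube}
If a mass linear function on a smooth $n$-dimensional polytope $\De$ has $2n$ asymmetric facets, then $\De=(\De_1)^n$.
\end{corollary}

\begin{theorem}\label{thm:blow}
Let $\De'$ be the blowup of a smooth polytope $\De$ along a face $F=F_I$, where $|I|\ge2$. Then $H$ is mass linear on $\De'$ exactly if it is mass linear on $\De$ and its coefficients satisfy the following conditions:
\begin{enumerate}
\item[(a)] $\ga_i=0$ if $F_i\cap F=\emptyset$, and the remaining $\ga_i$ with $i\notin I$ are the coefficients of a mass linear function on $F$;
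\item[(b)] $\sum_{i\in I}\ga_ix_i^k$ restricts to zero on $M_F$ for all $k\ge0$.
\end{enumerate}
Both conditions hold if $F$ lies in every asymmetric facet.
\end{theorem}

Finally, call $\De$ {\bf Fano} if $(1,\dots,1)\in\Cc_\De$.

\begin{theorem}\label{thm:fano}
Every mass linear function on a smooth Fano polytope is inessential.
\end{theorem}

\subsection{Geometric implications}\label{ss:geom}

Give $M$ its toric symplectic form. Each $H\in\ft_\Z$ generates a circle $\Lambda_H$ in the identity component $\Symp_0(M)$ of the symplectomorphism group. If $\Lambda_H$ contracts there, then $H$ is mass linear with integer coefficients \cite[Proposition 1.22]{I}. The converse is left open in \cite[\S1.2]{I}, even for $n=3$.

\begin{theorem}\label{thm:symp}
Let $M$ be a symplectic toric manifold. Assume that $\dim_\R M\le6$, or that its moment polytope is some $Y^1_a$, or that its moment polytope is Fano. Then $\Lambda_H$ contracts in $\Symp_0(M)$ exactly if $H$ is mass linear with integer coefficients.
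\end{theorem}

Let $\Isom_0(M)$ be the identity component of the K\"ahler isometry group. Combining this theorem with \cite[Theorem 1.4, Corollary 1.28 and Proposition 1.29]{I} gives the sharp form of \cite[Theorem 1.5]{I}. If $\dim_\R M=6$, then $\pi_1(\Isom_0(M))\to\pi_1(\Symp_0(M))$ fails to be injective exactly if $\De=Y_a^1$ with $a_1,a_2,a_3$ distinct.

\begin{remark}
We do not prove the converse for all toric manifolds, and that problem remains open. In the Fano case the contractible circles can also be found using the Seidel representation, as computed in \cite{MT}. The new point there is Theorem \ref{thm:fano}.
\end{remark}

\begin{remark}
Several of our tools come from elsewhere. Differentiating the volume and the moment follows Timorin \cite{T} and \cite{I}. Shrinking is the toric minimal model program of Reid \cite{R}, in the form used by Gonz\'alez and Woodward \cite{GW}. The ring $\R[\Ga]/\Jj(P)$ is the $K$-theory ring of a toric stack \cite{BH}, and Lemma \ref{le:ann} is a form of Poincar\'e duality for it. Lemma \ref{le:window} is an elementary version of the window argument in geometric invariant theory \cite{HL}; a similar estimate on supports appears in \cite{DPV}. No knowledge of stacks is needed below.
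\end{remark}

\noindent{\bf Organization of the paper.}
Theorems \ref{thm:full} and \ref{thm:wide} and Corollary \ref{cor:cube} are proved in \S\ref{s:basic}. In \S\ref{s:walls} we study wall crossings and deduce Theorems \ref{thm:main}, \ref{thm:blow} and \ref{thm:fano}. Theorem \ref{thm:bound} is proved in \S\ref{s:many}, and Theorem \ref{thm:symp} in \S\ref{s:geometry}.

\section{Basic ideas}\label{s:basic}

This section contains two arguments that depend on smoothness. One concerns the distributions of the functions $\ell_i$, and the other their maxima.

\subsection{Notational conventions}

We write $x_J=\prod_{j\in J}x_j\in H^*(M;\R)$, $\p_i=\p/\p\ka_i$ and $\p_J=\prod_{j\in J}\p_j$. Thus $x_J=0$ if $J$ is void. The classes of the facets that miss a given vertex form a basis of $\Ga$. Hence each $x_i$ is primitive, and since the $x_i$ lie in an open half-space,
\begin{equation}\label{eq:prim}
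x_i\text{ and }x_j\text{ are proportional only if }x_i=x_j .
\end{equation}

With $\om=\sum\ka_ix_i$, the volume of $\De$ is $V=\int_Me^\om$, and $\p_JV=\vol(F_J)$. For every power series $\Phi(X_1,\dots,X_N)$ we have $\Phi(\p)V=\int_M\Phi(x)e^\om$. As the $x_i$ generate $H^*(M;\R)$, Poincar\'e duality gives
\begin{equation}\label{eq:PD}
\Phi(\p)V=0\quad\Longleftrightarrow\quad\Phi(x)=0 .
\end{equation}

Given $\ga$, put $H=\sum\ga_i\eta_i$, $\widehat H=\sum\ga_i\ka_i$ and $\mu=\int_\De H$. Mass linearity means that $\mu=\widehat HV$. In that case the Leibniz rule gives
\begin{equation}\label{eq:leib}
\Phi(\p)\mu=\widehat H\,\Phi(\p)V+(D\Phi)(\p)V,\qquad\text{where } D=\sum\ga_i\frac{\p}{\p X_i}.
\end{equation}

For the application to blowups, in \S\ref{ss:dist} and Proposition \ref{prop:smooth} we allow {\bf superfluous} inequalities, for which $F_i=\emptyset$ and $\eta_i$ is an arbitrary lattice vector. The image of $x_i$ in cohomology is then zero. By Theorem \ref{thm:full} (ii), applied to $J=\{i\}$, a mass linear $\ga$ vanishes at every such index.

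\subsection{The distributions of the functions $\ell_i$}\label{ss:dist}

A set $Z$ is a {\bf circuit} if $(\eta_j)_{j\in Z}$ is a minimal linearly dependent family. Circuits are void. Let $\Zz$ be the set of circuits such that $F_{Z\less i}\ne\emptyset$ for some $i\in Z$.

For such $Z$ and $i$, smoothness implies that the linear relation $\sum_{j\in Z}\be^Z_j\eta_j=0$ with $\be_i^Z=1$ is integral. The number $c_Z=\sum\be^Z_j\ka_j=\sum\be^Z_j\ell_j$ is the value of $\ell_i$ on $F_{Z\less i}$, and so is positive. Thus $\be^Z$ is the unique primitive relation on $Z$ with $c_Z>0$. In particular, \emph{$\be^Z$ and $c_Z$ do not depend on the choice of $i$.}

\begin{lemma}\label{le:loc}
For each $i$ and each real $s\ne0$,
$$
\int_\De e^{-s\ell_i}=\int_M\frac{x_i\,e^\om}{s+x_i}
-s\sum_{Z\in\Zz,\ Z\ni i}e^{-sc_Z}\int_M\frac{x_{Z\less i}\,e^\om}{\prod_{j\in Z}(x_j-s\be^Z_j)} .
$$
\end{lemma}

\begin{proof}
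Apply the localization formula \cite{AB} to the circle with moment map $\ell_i$. It expresses the left side as a sum over the maximal faces $F_I$ on which $\ell_i$ is constant. These are the nonempty faces for which $\ell_i=c+\sum_{j\in I}w_j\ell_j$, with $c$ constant and all $w_j\ne0$. Such a face contributes
$$
e^{-sc}\int_M\frac{x_I\,e^\om}{\prod_{j\in I}(x_j+sw_j)} .
$$
The case $I=\{i\}$ gives the first term. Otherwise $Z=I\cup\{i\}$ lies in $\Zz$, with $c=c_Z$ and $w_j=-\be_j^Z$. Since $x_Z=0$ and $\be_i^Z=1$, we have
$$
x_{Z\less i}=\frac{-s\,x_{Z\less i}}{x_i-s\be_i^Z},
$$
which puts the contribution in the stated form. The remaining terms of the sum have $F_{Z\less i}=\emptyset$, and so vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
If $J$ is void, then $\p_J\mu=\p_JV=0$ by \cite[Proposition 2.2]{I}. Taking $\Phi=\prod_{j\in J}X_j$ in \eqref{eq:leib} therefore shows that (i) implies (ii). It is clear that (iii) implies (i).

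Assume (ii). Each $Z\in\Zz$ contains a minimal void set $J$. Since $x_J=0$, it follows from \eqref{eq:PD} that
$$
\sum_{i\in Z}\ga_ix_{Z\less i}=x_{Z\less J}\sum_{i\in J}\ga_ix_{J\less i}=0 .
$$
Multiply the formula of Lemma \ref{le:loc} by $\ga_i$ and sum over $i$. The terms belonging to each circuit cancel, leaving
$$
\sum_i\ga_i\int_\De e^{-s\ell_i}=\sum_{k=1}^n\frac{(-1)^{k-1}}{s^k}\int_Me^\om\sum_i\ga_ix_i^k .
$$
The left side is an entire function of $s$, while the right side is a polynomial in $1/s$ without constant term. Hence both vanish.

The vanishing of the left side gives (iii) for polynomials $\phi$, and then for continuous $\phi$ by approximation. It also gives $\sum\ga_i=0$. The vanishing of the right side for all $\ka\in\Cc_\De$ gives \eqref{eq:power} for $k\ge1$.

Now let $\varphi$ be a power series with $\varphi(0)=1$, and put $\Phi=\prod_j\varphi(X_j)$. Then $D\Phi=\Phi\cdot\sum\ga_i(\varphi'/\varphi)(X_i)$, which vanishes in cohomology by \eqref{eq:power}. So \eqref{eq:leib} becomes
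\begin{equation}\label{eq:mult}
\prod_j\varphi(\p_j)\,\mu=\widehat H\,\prod_j\varphi(\p_j)\,V .
\end{equation}
Take $\varphi(X)=1+tX$ and recall from \cite[Proposition 2.2]{I} that $\p_J\mu=\int_{F_J}H$. The coefficient of $t^{n-k}$ in \eqref{eq:mult} then says that $H(B_k)=\widehat H$.
\end{proof}

\subsection{Powerful facets}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
Let $F_j$ be powerful and have maximal width $w$. Choose a vertex $v$ with $\ell_j(v)=w$, and an edge from $v$ to a vertex $v'\in F_j$. Let $\xi$ be its primitive direction, and let $F_i$ be the facet through $v$ that does not contain the edge. Smoothness gives $\langle\eta_j,\xi\rangle=1=-\langle\eta_i,\xi\rangle$, and so $v'=v+w\xi$.

Suppose that $\langle\eta_k,\xi\rangle\ne0$ for some $k\ne i,j$. Then $\ell_k$ is positive at both $v$ and $v'$, and these two values differ by at least $w$. So the width of $F_k$ exceeds $w$, which is impossible. Hence the relation in $\Ga$ defined by $\xi$ is $x_j-x_i=0$.
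\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
Fix a vertex $v$. Each asymmetric facet either contains $v$ or is the facet on which one of the $n$ edges from $v$ ends. As there are $2n$ asymmetric facets, all facets through $v$ are asymmetric and these edges end on different facets. Since $v$ is arbitrary, $N=2n$ and no $2$-face is a triangle.

By a theorem of Blind and Blind \cite{BB}, an $n$-polytope with these two properties is combinatorially a cube. For opposite facets $F_i$ and $F_j$, Theorem \ref{thm:full} (ii) gives $\ga_ix_j+\ga_jx_i=0$, and so $x_i=x_j$ by \eqref{eq:prim}. Thus each equivalence class of facets has empty intersection. By \cite[Theorem 1.20]{I}, $\De$ is a product of simplices, and these must be intervals.
\end{proof}

\section{Crossing walls}\label{s:walls}

To follow a mass linear function through singular polytopes, we replace \eqref{eq:ml} by a condition on lattice points. The main result of this section, Proposition \ref{prop:cross}, shows that this condition survives shrinking and passes to centers.

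\subsection{Counting lattice points}

We regard a function $g\colon\Ga\to\R$ as the formal series $\sum g(\la)L^\la$, so that $\R[\Ga]$ acts by multiplication. A {\bf quasi-polynomial} is a function that is polynomial on each coset of some sublattice of finite index. One that vanishes on a translate of an open cone is zero.

Fix a presented polytope $P=P(\om)$ and $\ga\in\R^S$. Let $\tau$ be the component of the complement of the walls that contains $\om$. Expanding in geometric series, put
$$
\mathbf p=\prod_{j\in S}\frac1{1-L_j},\qquad
\mathbf p^i=\frac{\mathbf p}{1-L_i},\qquad
\mathbf q=\sum_i\ga_iL_i\mathbf p^i=\sum_i\ga_i(\mathbf p^i-\mathbf p).
$$
Then $\mathbf p(\la)$ counts the integer points of $P(\la)$, and $\mathbf q(\la)$ is the sum of $\ga\cdot y$ over these points.

It is classical that $\mathbf p$ agrees on $\tau\cap\Ga$ with a quasi-polynomial $p_P$; see \cite{BV,DPV}. The series $\mathbf p^i$ is the counting function of the family in which $x_i$ is repeated, and this family has the same walls. So $\mathbf p^i$ and $\mathbf q$ also agree on $\tau\cap\Ga$ with quasi-polynomials, $p^i_P$ and $q_P$. Linear identities over $\R[\Ga]$ pass from the series to the quasi-polynomials; for example, $q_P=\sum\ga_iL_ip_P^i$. For the trivial polytope, $p_P=1$ and $q_P=0$.

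For $J\subset S$ put
$$
e_J'=\sum_{i\in J}\ga_iL_i\,e_{J\less i}.
$$

\begin{lemma}\label{le:void}
If $J$ is void, then $e_Jp_P=0$ and $e_Jq_P=e'_Jp_P$.
\end{lemma}

\begin{proof}
The set $J$ is void exactly if $\om$ lies outside the cone generated by the $x_i$ with $i\notin J$. The boundary of this cone lies in the union of the walls, so the cone then misses all of $\tau$. Both $e_J\mathbf p$ and $e_J\mathbf q-e_J'\mathbf p$ are supported in this cone.
\end{proof}

The proof also shows that the void sets depend only on $\tau$.

\begin{definition}
Put $\rho=\sum_{i\in S}\ga_iL_i$. We call $P$ {\bf null} (for $\ga$) if
$$
q_P=0\qquad\text{and}\qquad\rho\,p_P=0 .
$$
\end{definition}

Empty and trivial polytopes are null. If $P$ is null, then dilating and passing to the limit of Riemann sums shows that
\begin{equation}\label{eq:riem}
\int_{P(\la)}\ga\cdot y=0\qquad\forall\,\la\in\tau .
\end{equation}

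\begin{proposition}\label{prop:smooth}
A smooth polytope $\De(\ka)$, with $\sum\ka_ix_i$ on no wall, is null exactly if $\ga$ is mass linear.
\end{proposition}

\begin{proof}
If it is null, then \eqref{eq:riem} gives \eqref{eq:ml} on an open subset of the chamber. This suffices, since the integral is polynomial in $\ka$.

For the converse, put $\Td=\prod_j\p_j/(1-e^{-\p_j})$. The theorem of Pukhlikov and Khovanskii \cite{PK} says that, for integral $\ka\in\Cc_\De$, the sum of a polynomial $g$ over the lattice points of $\De(\ka)$ is $\Td\int_{\De(\ka)}g$. Hence
$$
p_\De=\Td V\qquad\text{and}\qquad q_\De=\widehat H\Td V-\Td\mu .
$$
So $q_\De=0$ by \eqref{eq:mult}. Moreover, $\rho$ acts on polynomials as $\sum\ga_ie^{-\p_i}$, and this operator kills $V$ by \eqref{eq:power}.
\end{proof}

\subsection{A single wall}

Fix a wall crossing with center $G$. Write $P_\pm=P(\om_\pm)$, with quasi-polynomials $p_\pm$ and $q_\pm$. Put
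$$
Z_\pm=\{i\mid\pm\be_i>0\},\qquad e_\pm=e_{Z_\pm},\qquad e'_\pm=e'_{Z_\pm},\qquad b_\pm=\sum_{i\in Z_\pm}|\be_i| .
$$
The set $Z_\pm$ is void for $P_\pm$. If shrinking takes $P_+$ to $P_-$, then
\begin{equation}\label{eq:neg}
b_+-b_-=\be\Bigl(\sum x_i\Bigr)>0 .
\end{equation}

Call $\be(\la)$ the {\bf height} of $L^\la$. We extend $p_G$ and $q_G$ by zero to $\Ga$, so that they are series of height $0$.

Let $R$ be a rational function whose denominator is a product of factors $1-L_i$ with $\be_i\ne0$. It has an expansion $[R]^+$ with heights bounded below, and an expansion $[R]^-$ with heights bounded above. These are obtained by writing each $1/(1-L_i)$ as $\sum_{k\ge0}L_i^k$ or as $-\sum_{k<0}L_i^k$, as appropriate. Put
$$
\langle R\rangle=[R]^+-[R]^-.
$$
These series have finitely many terms of each height. So they can be multiplied by any series that involves only finitely many heights.

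We use Paradan's wall crossing formula \cite[Theorem 5.2]{P}; see also \cite{BV,DPV}. It states that
\begin{equation}\label{eq:wp}
p_+-p_-=\Bigl\langle\frac1{e_+e_-}\Bigr\rangle p_G .
\end{equation}
Apply it to the family in which $x_i$ is repeated, multiply by $\ga_iL_i$, and sum over $i$. Separating the terms with $\be_i=0$ from the others, we find
\begin{equation}\label{eq:wq}
q_+-q_-=\Bigl\langle\frac1{e_+e_-}\Bigr\rangle q_G
+\Bigl\langle\frac{e_+'e_-+e_+e_-'}{(e_+e_-)^2}\Bigr\rangle p_G .
\end{equation}
Since $e_-p_-=0$, equation \eqref{eq:wp} also gives
\begin{equation}\label{eq:exc}
e_-p_+=\langle1/e_+\rangle\,p_G .
\end{equation}

\begin{lemma}\label{le:window}
Assume that $b_+>0$. Let $g$ be a series whose heights lie among $b_+$ consecutive integers. If $\langle1/e_+\rangle g=0$, then $g=0$.
\end{lemma}

\begin{proof}
Say the heights of $g$ lie in $[m,m+b_+-1]$. The heights of $[1/e_+]^+$ are at least $0$, and those of $[1/e_+]^-$ are at most $-b_+$. So $[1/e_+]^+g$ has heights at least $m$, while $[1/e_+]^-g$ has heights less than $m$. Since these two series are equal, both vanish. Now multiply by $e_+$.
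\end{proof}

\begin{lemma}\label{le:ann}
For every presented polytope $P$, the annihilator of $p_P$ in $\R[\Ga]$ is $\Jj(P)$.
\end{lemma}

\begin{proof}
Lemma \ref{le:void} gives one inclusion, and the claim is clear if $P$ is trivial or empty. We argue by induction on the rank of $\Ga$. Perturb $\om$ so that shrinking crosses one wall at a time. It then suffices to consider a crossing with $b_+>0$, and to deduce the claim for $P_+$ from the claims for $P_-$ and $G$. By separating heights, we see that the annihilator of $p_G$ in the larger ring $\R[\Ga]$ is also $\Jj(G)$.

Let $\Jj_0$ be generated by those $e_J$ for which $\om_0$ lies outside the cone $C_J$ generated by $(x_i)_{i\in S\less J}$. We claim that
\begin{equation}\label{eq:ideals}
\Jj_0\subset\Jj(P_+)\cap\Jj(G),\qquad e_-\Jj(G)\subset\Jj_0,\qquad\Jj(P_-)\subset\Jj_0+(e_-).
\end{equation}
First, suppose that $\om_0\notin C_J$. Then $\om_+\notin C_J$, and the elements of $J$ of weight zero form a void set for $G$. Second, suppose that $J$ is void for $G$. The generators of $C_{J\cup Z_-}$ have nonnegative weight, so an expression for $\om_0$ could use only those of weight zero. Hence $\om_0\notin C_{J\cup Z_-}$. Third, suppose that $\om_0\in C_J$ and that there is some $k\in Z_-\less J$. Then $\om_0+\epsilon x_k\in C_J$ for $\epsilon>0$, so $J$ is not void for $P_-$. This proves \eqref{eq:ideals}.

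Now let $g\in\R[\Ga]$ kill $p_+$. The terms of $e_+$ of extreme heights $0$ and $b_+$ are units. After subtracting a multiple of $e_+\in\Jj(P_+)$, we may therefore assume that the heights of $g$ lie in $[0,b_+-1]$. By \eqref{eq:exc} and Lemma \ref{le:window}, $gp_G=0$. Then $gp_-=0$ by \eqref{eq:wp}. Thus $g\in\Jj(G)\cap\Jj(P_-)$.

Using \eqref{eq:ideals}, write $g=g_0+e_-g_1$ with $g_0\in\Jj_0$. Then $e_-g_1\in\Jj(G)$. This ideal is graded by height and the top term of $e_-$ is $1$, so $g_1\in\Jj(G)$. Hence $g\in\Jj_0\subset\Jj(P_+)$.
\end{proof}

\begin{lemma}\label{le:adams}
We have $e'_+\in\Jj(G)$ exactly if $\rho_b\in\Jj(G)$ for all $b>0$. Likewise, $e'_-\in\Jj(G)$ exactly if $\rho_b\in\Jj(G)$ for all $b<0$.
\end{lemma}

\begin{proof}
For $k\ge1$, the ring endomorphism $\psi^k\colon L^\la\mapsto L^{k\la}$ preserves $\Jj(G)$, because $1-L_i$ divides $1-L_i^k$. We have
$$
[e'_+/e_+]^+=\sum_{i\in Z_+}\ga_i\sum_{k\ge1}L_i^k .
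$$
So $e_+'$ lies in the graded ideal $\Jj(G)$ exactly if each homogeneous part of this series does. The part of height $d$ is
$$
\rho_d+\sum_{b\mid d,\ 0<b<d}\psi^{d/b}\rho_b .
$$
The first claim follows by induction on $d$. For the second, replace $\be$ by $-\be$.
\end{proof}

\begin{proposition}\label{prop:cross}
Consider a wall crossing with center $G$.
\begin{enumerate}
\item[(a)] If it is balanced and $G$ is null, then $P_+$ is null exactly if $P_-$ is.
\item[(b)] If $b_+>b_-$ and $P_+$ is null, then it is balanced and $G$ is null.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\rho=\sum_{b\in\Z}\rho_b$. Then $G$ is null exactly if $q_G=0$ and $\rho_0p_G=0$.

Under the hypotheses of (a), every $\rho_b$ kills $p_G$. So do $e'_\pm$, by Lemma \ref{le:adams}. Hence \eqref{eq:wp} and \eqref{eq:wq} give $\rho p_+=\rho p_-$ and $q_+=q_-$.

To prove (b), we apply Lemma \ref{le:window} three times.

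First, Lemma \ref{le:void} gives $e'_+p_+=e_+q_+=0$. By \eqref{eq:exc}, it follows that $\langle1/e_+\rangle e'_+p_G=0$. The heights of $e'_+$ lie in $[1,b_+]$, and so $e'_+p_G=0$. By Lemmas \ref{le:ann} and \ref{le:adams}, $\rho_bp_G=0$ for all $b>0$.

Second, the heights of $\rho p_G$ now lie in $[-b_-,0]$, which contains at most $b_+$ integers. Since $\langle1/e_+\rangle\rho p_G=e_-\rho p_+=0$, we get $\rho p_G=0$. Separating heights, $\rho_bp_G=0$ for every $b$, including $b=0$. In particular, the crossing is balanced by Lemma \ref{le:ann}.

Third, the last term of \eqref{eq:wq} now vanishes, by Lemma \ref{le:adams}. Also $q_+=0$, and $e_-^2q_-=e'_-e_-p_-=0$ by Lemma \ref{le:void}. Multiplying \eqref{eq:wq} by $e_-^2$ therefore gives $\langle1/e_+\rangle e_-q_G=0$. The heights of $e_-q_G$ lie in $[-b_-,0]$, so this series vanishes. Its part of height zero is $q_G$.
\end{proof}

\subsection{The classification}

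\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Then $\De$ is null by Proposition \ref{prop:smooth}. When a null polytope is shrunk through a wall, \eqref{eq:neg} and Proposition \ref{prop:cross} show that the crossing is balanced, and that both the center and the new polytope are null. Hence (ii) follows by induction.

Assume (ii). Each ray of the shrinking process, read backward, starts at an empty polytope and passes through balanced crossings. By induction on the rank of the lattice, their centers are constructible. This proves (iii).

Finally, constructible pairs are null by Proposition \ref{prop:cross} (a). So (iii) implies (i), by Proposition \ref{prop:smooth}.
\end{proof}

\subsection{Fano polytopes and blowups}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Let $\ga$ be mass linear, and let $\la$ be a generic point of $\Ga_\R$. For large $t$, the point $\la+t\sum x_i$ lies in the image of $\Cc_\De$. Shrinking the corresponding polytope leads to $P(\la)$, which is therefore null. So the integral in \eqref{eq:riem} vanishes for almost every $\la\in\Ga_\R$.

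Let $\theta$ be a linear form on $\Ga_\R$ that is positive on every $x_i$. By Fubini's theorem,
$$
0=\int_{\R^N_{\ge0}}(\ga\cdot y)\,e^{-\sum y_j\theta(x_j)}\,dy
=\prod_j\frac1{\theta(x_j)}\ \sum_i\frac{\ga_i}{\theta(x_i)} .
$$
Thus the last sum vanishes as a rational function of $\theta$. By \eqref{eq:prim}, its poles cancel only if the $\ga_i$ sum to zero over each equivalence class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
Add to $\De$ the inequality $\ell_0:=\sum_{i\in I}\ell_i-\epsilon\ge0$. For small $\epsilon>0$ this gives $\De'$, while for $\epsilon<0$ the new inequality is superfluous. After perturbing $\ka$, we obtain a wall crossing at $\epsilon=0$. Its nonzero weights are $\be_0=-1$ and $\be_i=1$ for $i\in I$, so $b_+>b_-$. Its center is $F$, presented by the original inequalities with $i\notin I$.

By Propositions \ref{prop:smooth} and \ref{prop:cross}, a vector $(\ga_0,\ga)$ is mass linear on $\De'$ exactly if it is mass linear on $\De$, its restriction is mass linear on $F$, and the crossing is balanced. Superfluous inequalities have coefficient zero. So the first two conditions say that $\ga_0=0$, that $\ga$ is mass linear on $\De$, and that (a) holds.

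By Lemma \ref{le:ann}, the third condition then says that $\sum_{i\in I}\ga_iL^{x_i+x_0}$ kills $p_F=\Td\vol(F)$. Given $i\in I$, choose $\xi\in\ft_\Z^*$ with $\langle\eta_j,\xi\rangle=\delta_{ij}$ for $j\in I$. In the lattice of $\De'$ we have
$$
x_i+x_0=-\sum_{j\notin I\cup\{0\}}\langle\eta_j,\xi\rangle x_j .
$$
The right side represents the restriction of $x_i\in H^2(M)$ to $M_F$. By \eqref{eq:PD}, the crossing is therefore balanced exactly if $\sum_{i\in I}\ga_ie^{-x_i}$ vanishes on $M_F$. This is (b).

If $I$ contains every asymmetric index, then (a) is trivial and (b) follows from \eqref{eq:power}.
\end{proof}

\section{Polytopes with many essential functions}\label{s:many}

In this section we deduce Theorem \ref{thm:bound} from Theorems \ref{thm:full} and \ref{thm:wide}. We also use two facts from \cite[Lemma 2.8 and Proposition 2.9]{I} about a nonempty intersection $g$ of symmetric facets. Every asymmetric facet meets $g$ in a facet of $g$, and the mass linear function restricts to one on $g$ with the same coefficients.

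Choose one facet in each equivalence class, and let $E$ be the space of mass linear $\ga$ supported on the chosen facets. Then $\dim E=\ess(\De)$, and we may assume that $E\ne0$. Let $A$ be the support of a generic element of $E$. Call the difference of two distinct standard basis vectors a {\bf root}. The facets in $A$ are pairwise inequivalent, so the case $k=1$ of \eqref{eq:power} shows that $E$ contains no root.

\begin{lemma}\label{le:bound}
We have $\dim E\le n-2$. If equality holds, then the facets $F_k$ with $k\notin A$ are pairwise disjoint, there are at least two of them, and each is a product of simplices with facets indexed by $A$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:wide}, some index lies outside $A$. Let $g$ be a minimal nonempty intersection of facets $F_k$ with $k\notin A$. Its facets are exactly the $F_i\cap g$ with $i\in A$. The space $\Mm(g)\subset\R^A$ of mass linear coefficient vectors on $g$ contains $E$. By Theorem \ref{thm:wide}, applied to $g$, it also contains a root. Hence
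$$
\dim E<\dim\Mm(g)\le\dim g\le n-1 .
$$

If $\dim E=n-2$, then every such $g$ is a facet of $\De$ on which all linear functions are mass linear. By \cite[Theorem 1.20]{I} it is a product of simplices. An edge of $g$ is then parallel to all but two of the $F_i$ with $i\in A$. If $g$ were the only facet outside $A$, those two facets would be equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The inequality is Lemma \ref{le:bound}, and Example \ref{ex:Y2} shows which $Y^1_a$ attain it. The case $n=3$ is \cite[Theorem 1.4]{I}. So assume that $n\ge4$ and $\dim E=n-2$. We must show that $\De$ is a $\De_{n-1}$ bundle over $\De_1$.

For each $k\notin A$, the factors of $F_k$ partition $A$ into $m=|A|-n+1$ blocks, each with at least two elements. The space $\Mm(F_k)$ consists of the vectors with zero sum on every block, and $E$ is a hyperplane in it.

\smallskip
\noindent{\bf Claim:} {\it The partition does not depend on $k$.}
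\smallskip

Suppose that $F_k$ and $F_l$ give different partitions. Then $m\ge2$ and $E=\Mm(F_k)\cap\Mm(F_l)$. Form the bipartite graph whose vertices are the $2m$ blocks, and in which each $i\in A$ is an edge joining its two blocks. Its cycle space is $E$. If it has $c$ components, then $|A|-2m+c=n-2$, and so $c=m-1$.

The graph has no double edges, since $E$ contains no root, and each vertex has degree at least two. So each component has at least four vertices, and $4(m-1)\le2m$. Thus $m=2$ and the graph is a $4$-cycle. But then $n=3$. This proves the claim.

\smallskip
The vertices of $F_k$ are therefore the points $F_k\cap F_I$, where $I$ is obtained from $A$ by deleting one element of each block. Each of these edges $F_I$ meets every facet outside $A$, so there are exactly two such facets, $F_k$ and $F_l$. Since the edge graph of $\De$ is connected, every vertex lies on one of them. Hence $\De$ is combinatorially equivalent to $\De_1\times F_k$, and its minimal void sets are the blocks together with $\{k,l\}$.

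By Theorem \ref{thm:full} (ii), $E$ is the direct sum of the spaces $E\cap\R^B$ over the blocks $B$. Each summand consists of vectors with zero sum and contains no root, so it has dimension at most $|B|-2$. Therefore $n-2\le|A|-2m=n-1-m$, and $m=1$.

By \cite[Lemma 4.10]{I}, a smooth polytope that is combinatorially equivalent to $\De_1\times\De_{n-1}$ is a bundle with one factor as its base and the other as its fiber. The base cannot be $\De_{n-1}$, since the facets in $A$ would then be equivalent.
\end{proof}

\section{Relationship to geometry}\label{s:geometry}

To contract the circles that come from essential functions, we place $M$ in a $2$-connected family of K\"ahler manifolds. The family comes from the classical presentation of vector bundles on $\CP^1$ by pencils of matrices.

\begin{proposition}\label{prop:contract}
Let $M$ have moment polytope $Y_a^1$, with any support numbers in the chamber. If $\ga\in\Z^r$ satisfies $\sum\ga_i=\sum a_i\ga_i=0$ and $H=\sum_{i=1}^r\ga_i\eta_i$, then $\Lambda_H$ contracts in $\Symp_0(M)$.
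\end{proposition}

\begin{proof}
After adding a multiple of $f$ to $h$, we may write $x_i=h-d_if$, where $d_i=\max_ja_j-a_i\ge0$. The symplectic class is then $\la_1f+\la_2h$ with $\la_1,\la_2>0$. Put $d=\sum d_i$.

Let $z_1,\dots,z_r,s_0,s_1$ be the homogeneous coordinates on $M$. The monomials $w_{ij}=z_is_0^{d_i-j}s_1^j$, for $0\le j\le d_i$, all have class $h$. Together with $s=[s_0:s_1]$, they embed $M$ in $\CP^1\times\CP^{d+r-1}$ as the solution set of the $d$ equations
\begin{equation}\label{eq:pencil}
s_1w_{i,j-1}-s_0w_{ij}=0,\qquad 1\le i\le r,\quad 1\le j\le d_i .
\end{equation}
Let $\Omega$ be the product Fubini--Study form that gives areas $\la_1$ and $\la_2$ to the lines in the two factors. It restricts to an invariant K\"ahler form on $M$ in the given class. By the equivariant Moser argument, we may take this restriction as the symplectic form.

Let $U$ be the set of pencils $Q(s)=s_0Q_0+s_1Q_1$ of complex $d\times(d+r)$ matrices that have rank $d$ for every $s\in\CP^1$. For fixed $s$, the rank drops in complex codimension $r+1$. So $U$ is the complement, in a vector space, of a closed algebraic subset of complex codimension at least $r\ge2$. Hence $U$ is $2$-connected.

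The manifolds $M_Q=\{(s,w)\mid Q(s)w=0\}$ form a smooth bundle over $U$. The form $\Omega$ is symplectic on each fiber, and its cohomology class there is locally constant. By Moser's argument, this is a symplectic bundle.

The group $K=SU(d)\times SU(d+r)$ acts on this bundle, with $(g_1,g_2)$ sending $Q$ to $g_1Qg_2^{-1}$ and $w$ to $g_2w$. This action preserves $\Omega$. We thus obtain a symplectic $M$-bundle over $U_K=U\times_KEK$. Since $K$ is connected and simply connected, $U_K$ is $2$-connected.

Let $t\in S^1$ multiply both the coordinate $w_{ij}$ and the equation of \eqref{eq:pencil} indexed by $(i,j)$ by $t^{-\ga_i}$. Because
$$
\sum d_i\ga_i=0\qquad\text{and}\qquad\sum(d_i+1)\ga_i=0,
$$
this defines a circle in $K$. It fixes the pencil \eqref{eq:pencil} and acts on $M$ as $\Lambda_H$. So it determines a map $S^2\subset BS^1\to U_K$, under which our bundle pulls back to the bundle with clutching loop $\Lambda_H$. This map is null-homotopic. Hence the pullback is a trivial symplectic bundle, and $\Lambda_H$ contracts.
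\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
Necessity is \cite[Proposition 1.22]{I}. Conversely, let $H$ be mass linear with integer coefficients. If $H$ is inessential, then $\Lambda_H$ already contracts in $\Isom_0(M)$, by \cite[Lemma 1.27]{I}. In view of Theorem \ref{thm:fano} and \cite[Theorems 1.3 and 1.4]{I}, this leaves only the polytopes $Y^1_a$.

For these, Example \ref{ex:Y2} writes $H$ as the sum of two functions with integer coefficients. One is inessential and supported on the base facets. The other satisfies the hypotheses of Proposition \ref{prop:contract}. Both generate contractible circles, and hence so does $H$.
\end{proof}

\begin{thebibliography}{DPV}

\bibitem[I]{I} D. McDuff and S. Tolman, Polytopes with mass linear functions, part I, {\it Int. Math. Res. Not.} (2010); arXiv:0807.0900.

\bibitem[II]{II} D. McDuff and S. Tolman, Polytopes with mass linear functions II: the $4$-dimensional case, {\it Int. Math. Res. Not.} (2013); arXiv:1106.1623.

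\bibitem[AB]{AB} M. Atiyah and R. Bott, The moment map and equivariant cohomology, {\it Topology} {\bf 23} (1984), 1--28.

\bibitem[BB]{BB} G. Blind and R. Blind, Convex polytopes without triangular faces, {\it Israel J. Math.} {\bf 71} (1990), 129--134.

\bibitem[BH]{BH} L. Borisov and R. P. Horja, On the $K$-theory of smooth toric DM stacks, {\it Contemp. Math.} {\bf 401} (2006), 21--42.

\bibitem[BV]{BV} A. Boysal and M. Vergne, Paradan's wall crossing formula for partition functions and Khovanski--Pukhlikov differential operator, {\it Ann. Inst. Fourier} {\bf 59} (2009); arXiv:0803.2810.

\bibitem[DPV]{DPV} C. De Concini, C. Procesi and M. Vergne, Vector partition functions and generalized Dahmen--Micchelli spaces, {\it Transform. Groups} {\bf 15} (2010); arXiv:0805.2907.

\bibitem[GW]{GW} E. Gonz\'alez and C. Woodward, Quantum cohomology and toric minimal model programs, {\it Adv. Math.} {\bf 353} (2019), 591--646.

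\bibitem[HL]{HL} D. Halpern-Leistner, The derived category of a GIT quotient, {\it J. Amer. Math. Soc.} {\bf 28} (2015), 871--912.

\bibitem[M]{M} D. McDuff, The topology of toric symplectic manifolds, {\it Geom. Topol.} {\bf 15} (2011), 145--190; arXiv:1004.3227.

\bibitem[MT]{MT} D. McDuff and S. Tolman, Topological properties of Hamiltonian circle actions, {\it Int. Math. Res. Pap.} (2006), Art. ID 72826.

\bibitem[P]{P} P.-E. Paradan, Jump formulas in Hamiltonian geometry, arXiv:math/0411306.

\bibitem[PK]{PK} A. Pukhlikov and A. Khovanskii, A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes, {\it St. Petersburg Math. J.} {\bf 4} (1993), 789--812.

\bibitem[R]{R} M. Reid, Decomposition of toric morphisms, in {\it Arithmetic and Geometry II}, Progr. Math. {\bf 36}, Birkh\"auser (1983), 395--418.

\bibitem[S]{S} E. Shelukhin, Remarks on invariants of Hamiltonian loops, {\it J. Topol. Anal.} {\bf 2} (2010); arXiv:0905.1434.

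\bibitem[T]{T} V. Timorin, An analogue of the Hodge--Riemann relations for simple convex polytopes, {\it Russian Math. Surveys} {\bf 54} (1999), 381--426.

\end{thebibliography}
\end{document}
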